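\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\dd}{{\rm d}}
\newcommand{\e}[1]{\,{\rm e}^{#1}\,}
\newcommand{\ii}{{\rm i}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\caA}{{\mathcal A}}
\newcommand{\caP}{{\mathcal P}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Domain-wall solution of the triangular Ising model]{Domain-wall solution of the Ising model on the triangular lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{82B20; 82B23}

\begin{abstract}
We give a short elementary proof of the formula for the free energy of the triangular Ising model, on cylinders and in the plane, for three coupling constants of any signs. The leading eigenvalue of the transfer matrix is a ratio of two values of a polynomial that counts domain walls, and a telescoping sum locates the zeros of this polynomial. We recover the main theorem of Athanasopoulos and Ueltschi, and we correct it for some frustrated cylinders of odd circumference.
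\end{abstract}

\maketitle

\section{Introduction}

The free energy of the Ising model was computed by Onsager \cite{Ons} for the square lattice, and by Houtappel \cite{Hou} and Wannier \cite{Wan} for the triangular lattice. Shorter derivations have been sought ever since. Kaufman \cite{Kau} diagonalised the transfer matrix through the spin representation of the rotation group (see Kastening \cite{Kast} for a streamlined version). Schultz, Mattis, and Lieb \cite{SML} did so with fermions, and Baxter \cite{Bax} with commuting transfer matrices and a functional relation. Plechko \cite{Ple1,Ple2} reached a Gaussian Grassmann integral by a suitable reordering of anticommuting factors.

The combinatorial derivations go back to Kac and Ward \cite{KW} and to the dimer method \cite{Kas}. They rest on a topological control of signs, of which there are now concise accounts \cite{Lis,CCK}. Periodic boundary conditions require further work \cite{Cim,KLM,AW}. Athanasopoulos and Ueltschi \cite{AU} treated the triangular lattice with couplings of any signs, on cylinders and in the plane. They take the Kac-Ward identity for non-planar graphs as their starting point, combine two projections of the torus, show that an error term vanishes, and evaluate a $6\times6$ determinant.

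Our purpose is to prove their main theorem with much less. Let $\Psi$ be the positive eigenvector of the transfer matrix for a column of $M$ spins, and let
\[
G(w) = \sum_\sigma \Psi(\sigma)\, w^{n(\sigma)},
\]
where $2n(\sigma)$ is the number of domain walls of the column $\sigma$. Summing the eigenvalue equation expresses the eigenvalue as a ratio of two values of $G$, times an explicit factor. So it suffices to find the $\lfloor M/2 \rfloor$ zeros of $G$. They come from a telescoping sum and from the identity $\e{\pm2J} = \cosh 2J \pm \sinh 2J$.

Beyond calculus, the only result that we quote is the Perron-Frobenius theorem. We need no anticommutation relations, no star-triangle relation, no signs of loops or permutations, and no determinant larger than $2\times2$. The other eigenvalues of the transfer matrix never appear, so there is no parity sector to select and no signed combination of partition functions to estimate. One argument covers all temperatures and all signs of the couplings.

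Several ingredients have classical origins. The transform of Section \ref{sec transform} is a pair of Fourier modes of the Jordan-Wigner fermions, written in terms of domain walls (compare \cite{DR}). Lemma \ref{lem V} is a form of the linear relations of Kaufman \cite{Kau} and of Kadanoff and Ceva \cite{KC}, and our $2\times2$ matrices correspond to the blocks found in \cite{Ons,SML}. Baxter \cite{Bax} also determines eigenvalues from zeros, in his case zeros in a spectral parameter. The closest work on the polynomial $G$ is by Saint-Aubin, Arguin, and Aurag \cite{SAA}, who deduce from Onsager's solution the law of the number of walls at the end of a half-infinite cylinder. For the quantum chain, the fermionic solution is known to factorise the generating function of this number over momenta \cite{CDRZ,dC}. What we have not seen elsewhere is the reverse route, where the zeros of $G$ are found directly and the free energy is deduced from them.

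The statement that we prove differs from \cite[Theorem 2.1]{AU} in one respect. The cylinder formula given there is false when $M$ is odd and $|\sinh(J_1-J_3)| > \e{2J_2} \cosh(J_1+J_3)$. We prove it in all other cases, and we find the missing term in this one. The formula for the plane holds as stated.

Section \ref{sec free energy} contains the theorem. Section \ref{sec integrand} relates its integrand to a $2\times2$ matrix, and Section \ref{sec odd} discusses odd cylinders. The proof is carried out in Section \ref{sec polynomial}.

\section{The Ising model on the triangular lattice}

\subsection{The free energy}
\label{sec free energy}

Let $\bbT_L = \bbZ/L\bbZ$ and $J_1,J_2,J_3 \in \bbR$. With spins $\sigma_x = \pm1$ on the sites of $\bbT_L \times \bbT_M$, set
\begin{equation}
Z_{L,M} = \sum_\sigma \exp \sum_{x \in \bbT_L \times \bbT_M} \sigma_x \bigl( J_1 \sigma_{x+e_1} + J_2 \sigma_{x+e_2} + J_3 \sigma_{x+e_1+e_2} \bigr).
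\end{equation}
The free energies of the torus, the cylinder, and the plane are
\[
f_{L,M} = -\frac1{LM} \log Z_{L,M}, \qquad f_M = \lim_{L\to\infty} f_{L,M}, \qquad f = \lim_{L\to\infty} f_{L,L}.
\]
We write $c_i = \cosh 2J_i$, $s_i = \sinh 2J_i$, and
\begin{equation}
P(k_1,k_2) = c_1c_2c_3 + s_1s_2s_3 - s_1 \cos k_1 - s_2 \cos k_2 - s_3 \cos(k_1+k_2).
\end{equation}
We also need the set $\widetilde\bbT_M = \{ \frac\pi M, \frac{3\pi}M, \dots, \frac{(2M-1)\pi}M \}$ and the numbers
\begin{equation}
p = \e{J_2} \cosh(J_1+J_3), \qquad q = \e{-J_2} \sinh(J_1-J_3).
\end{equation}

\begin{theorem}
\label{thm main}
Let $J_1,J_2,J_3 \in \bbR$.
\begin{itemize}
\item[(a)] For every $M \geq 1$,
\[
f_M = -\log 2 - \frac1{4\pi M} \int_{-\pi}^\pi \dd k_1 \sum_{k_2 \in \widetilde\bbT_M} \log P(k_1,k_2) + \delta_M,
\]
where $\delta_M = 0$ if $M$ is even or $|q| \leq p$, and $\delta_M = \frac1M \log \frac{|q|}p$ otherwise.
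\item[(b)] In the plane,
\[
f = -\log 2 - \frac1{8\pi^2} \int_{[-\pi,\pi]^2} \dd k_1 \dd k_2 \, \log P(k_1,k_2).
\]
\end{itemize}
\end{theorem}

The proof is completed at the end of Section \ref{sec polynomial}. We start with the usual reduction to an eigenvalue. Let $\caP$ be the set of $M$-periodic sequences in $\{-1,1\}^\bbZ$; these are the configurations of a column. A \emph{wall} of a sequence $\sigma$ is an index $i$ with $\sigma_i \neq \sigma_{i+1}$. Each $\sigma \in \caP$ has an even number $2n(\sigma)$ of walls per period, and $\sum_{i=1}^M \sigma_i \sigma_{i+1} = M - 4n(\sigma)$. Thus $Z_{L,M} = \Tr T^L$, where for $\tau,\sigma \in \caP$,
\begin{equation}
\label{def T}
T(\tau,\sigma) = \e{J_2 (M - 4n(\tau))} V(\tau,\sigma), \qquad V(\tau,\sigma) = \exp \sum_{i=1}^M \tau_i (J_1 \sigma_i + J_3 \sigma_{i-1}).
\end{equation}

We use the Perron-Frobenius theorem in the following form. If a square matrix $S$ has positive entries and spectral radius $\rho$, and if $x \neq 0$ has nonnegative entries, then $\rho^{-L} S^L x$ converges as $L\to\infty$ to an eigenvector with positive entries and eigenvalue $\rho$. Let $\Lambda$ be the spectral radius of $T$.

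\begin{lemma}
\label{lem limits}
We have $f_M = -\frac1M \log \Lambda$ and $|f_{L,M} - f_M| \leq 4J_0/L$, where $J_0 = |J_1|+|J_2|+|J_3|$.
\end{lemma}

\begin{proof}
The entries of $T$ lie between $\e{-MJ_0}$ and $\e{MJ_0}$. Changing the first and last factors in $T^L$, we see that the ratio of any two of its entries is at most $\e{4MJ_0}$. Both $2^{-M} \Tr T^L$ and $2^{-M} \Lambda^L$ are weighted averages of these entries; for the latter, sum the components of $T^L \Psi = \Lambda^L \Psi$ with $\Psi$ a positive eigenvector. Hence $|\log Z_{L,M} - L \log \Lambda| \leq 4MJ_0$.
\end{proof}

\subsection{Positivity of the integrand}
\label{sec integrand}

Let $C_\pm = \cosh 2(J_1 \pm J_3) = c_1c_3 \pm s_1s_3$. For $k \in \bbR$ we define
\begin{equation}
\label{def t}
A_k = \begin{pmatrix} C_+ - \cos k & 1 - \cos k \\ 1 + \cos k & C_- + \cos k \end{pmatrix}, \qquad t_k = \begin{pmatrix} \e{2J_2} & 0 \\ 0 & \e{-2J_2} \end{pmatrix} A_k.
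\end{equation}
The entries of $t_k$ are nonnegative, and they are positive when $0<k<\pi$. So its eigenvalues $\lambda_k \geq \lambda_k'$ are real. They are continuous in $k$, and $\lambda_k > 0$ because the trace is positive.

\begin{lemma}
\label{lem integral}
The function $P$ is nonnegative, and for every $k \in \bbR$,
\[
\frac1{2\pi} \int_{-\pi}^\pi \dd k_1 \log P(k_1,k) = \log \frac{\lambda_k}2.
\]
\end{lemma}

\begin{proof}
From \eqref{def t} we get
\begin{align*}
\lambda_k + \lambda_k' &= 2 (c_1c_2c_3 + s_1s_2s_3 - s_2 \cos k), \\
\lambda_k \lambda_k' &= c_1^2 c_3^2 - (s_1s_3 - \cos k)^2 - \sin^2 k = |s_1 + s_3 \e{\ii k}|^2.
\end{align*}
In particular $\lambda_k' \geq 0$. If $\phi$ is an argument of $s_1 + s_3 \e{\ii k}$ and $r = \sqrt{\lambda_k'/\lambda_k}$, then
\[
2P(k_1,k) = \lambda_k + \lambda_k' - 2 \sqrt{\lambda_k \lambda_k'} \cos(k_1+\phi) = \lambda_k \bigl| 1 - r \e{\ii (k_1+\phi)} \bigr|^2.
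\]
It remains to recall that $\int_{-\pi}^\pi \log |1 - r\e{\ii\alpha}| \, \dd\alpha = 0$ for $0 \leq r \leq 1$.
\end{proof}

This also supplies the direct proof of $P \geq 0$ that was asked for after \cite[Lemma 2.3]{AU}.

\subsection{Case of odd $M$}
\label{sec odd}

The term $\delta_M$ is absent from \cite[Theorem 2.1 (a)]{AU}. Here is an independent check that it cannot be omitted; it is not used in the proof. Take $M$ odd, $J_1 \neq 0$, $J_3 = 0$, and let $J_2 \to -\infty$. Every column contains two equal neighbouring spins, so that
\[
-f_M \leq \log 2 + |J_1| + \bigl( 1 - \tfrac2M \bigr) |J_2|.
\]
But $P \geq (c_1-1) c_2 - |s_1|$, so the formula without $\delta_M$ would give $-f_M \geq |J_2| - O(1)$, a contradiction.

The discrepancy arises in the last step of the proof in \cite{AU}, where the square roots of two Kac-Ward determinants are treated as nonnegative. These roots are polynomials in the variables $\tanh J_i$. Since $P(k_1,\pi) = |p - q \e{\ii k_1}|^2$, for odd $M$ they contain a factor $p^L \pm q^L$, which can change sign. Note that $\delta_M = 0$ when all couplings are nonnegative, which is the case used in \cite{AU} for the quantum chain.

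\section{The domain-wall polynomial}
\label{sec polynomial}

Let $K = \widetilde\bbT_M \cap (0,\pi)$. This set has $m = \lfloor M/2 \rfloor$ elements, and each of them will provide one zero of $G$.

\subsection{Adding or removing a wall}
\label{sec transform}

In this subsection we fix $k \in K$ and write $z = \e{\ii k}$, so that $z^M = -1$.

Let $\caA$ be the set of sequences $\eta \in \{-1,1\}^\bbZ$ that are antiperiodic, $\eta_{i+M} = -\eta_i$. For $\eta \in \caA$ and $j \in \bbZ$, let $\eta^j \in \caP$ be the periodic sequence that agrees with $\eta$ on $\{j+1,\dots,j+M\}$. For each $j$ the map $\eta \mapsto \eta^j$ is a bijection from $\caA$ to $\caP$, and
\begin{equation}
\label{cut}
\sigma = \eta^j \quad \Longrightarrow \quad \sigma_j = -\eta_j, \quad \sigma_{j+1} = \eta_{j+1}.
\end{equation}
The walls of $\eta^j$ are those of $\eta$, except that one wall is removed or added at $j$ (modulo $M$).

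Let $F : \caP \to \bbC$ be even, that is, $F(-\sigma) = F(\sigma)$. We define $\widehat F : \caA \to \bbC^2$ by
\begin{equation}
\label{def hat}
\widehat F(\eta) = \sum_{j=0}^{M-1} z^j F(\eta^j) \begin{pmatrix} (1-z)(\eta_j - \eta_{j+1}) \\ (1+z)(\eta_j + \eta_{j+1}) \end{pmatrix}.
\end{equation}
The first component collects the terms where a wall of $\eta$ is removed, and the second those where a wall is added. Given a column vector $x \in \bbC^2$, we say that $F$ has \emph{type} $x$ if $F$ is even and $\widehat F(\eta) \in \bbC x$ for all $\eta \in \caA$. The first lemma shows that a type yields a zero.

\begin{lemma}
\label{lem zero}
Let $F$ have type $(u,v)$ and let $w \neq 0$.
\begin{itemize}
\item[(a)] The function $\sigma \mapsto w^{n(\sigma)} F(\sigma)$ has type $(u,wv)$.
\item[(b)] If $u + wv = 0$, then $\sum_{\sigma \in \caP} w^{n(\sigma)} F(\sigma) = 0$.
\end{itemize}
\end{lemma}

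\begin{proof}
(a) Let $\eta$ have $2r+1$ walls per period. Then $n(\eta^j) = r$ for the terms in the first component of \eqref{def hat}, and $n(\eta^j) = r+1$ for those in the second.

(b) By (a) we may assume that $w=1$. The two components of $\widehat F(\eta)$ then add up to zero, that is,
\[
\sum_{j=0}^{M-1} z^j (\eta_j + z \eta_{j+1}) F(\eta^j) = 0.
\]
Multiply by $\eta_M$, sum over $\eta \in \caA$, and substitute $\sigma = \eta^j$ in the $j$th term. Using \eqref{cut} and $\eta_M = \sigma_M = \sigma_0$, we get
\[
0 = \sum_{\sigma \in \caP} F(\sigma) \, \sigma_0 \sum_{j=0}^{M-1} \bigl( z^{j+1} \sigma_{j+1} - z^j \sigma_j \bigr) = -2 \sum_{\sigma \in \caP} F(\sigma). \qedhere
\]
\end{proof}

The second lemma describes the effect of $V$ on types.

\begin{lemma}
\label{lem V}
Assume that $J_3 \neq 0$. If $F$ has type $x$, then $VF$ has type $A_k x$.
\end{lemma}

\begin{proof}
The function $VF$ is even since $V(-\tau,-\sigma) = V(\tau,\sigma)$. Fix $\eta \in \caA$ and consider the following functions of $\sigma \in \caP$:
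\[
E_j = \exp \sum_{i=j+1}^{j+M} \eta_i (J_1 \sigma_i + J_3 \sigma_{i-1}), \qquad E_j' = \exp \sum_{i=j+1}^{j+M} \sigma_i (J_1 \eta_i + J_3 \eta_{i+1}).
\]
To pass from $E_j'$ to $E_j$ or to $E_{j+1}$, one shifts a single term of the exponent by $M$, which reverses its sign. Therefore
\begin{equation}
\label{local}
E_j = (c_3 + s_3 \sigma_j \eta_{j+1}) E_j', \qquad E_{j+1} = (c_1 - s_1 \sigma_{j+1} \eta_{j+1}) E_j'.
\end{equation}
We use the notation $[X_j] = \sum_{j=0}^{M-1} z^j \sum_{\sigma \in \caP} F(\sigma) X_j(\sigma)$ and we set
\[
a = -[\sigma_j E_j'], \quad b = [\sigma_{j+1} E_j'], \quad d = [\eta_{j+1} E_j'], \quad a' = [\eta_j E_j], \quad b' = [\eta_{j+1} E_j].
\]
We have $E_j = V(\eta^j,\sigma)$. Further, the substitution $\sigma = \xi^j$ with $\xi \in \caA$ turns $E_j'$ into $W(\xi) = \exp \sum_{i=1}^M \xi_i (J_1 \eta_i + J_3 \eta_{i+1})$ for every $j$, because a product of two antiperiodic sequences is periodic. With \eqref{cut} and \eqref{def hat}, these two facts give
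\begin{equation}
\label{identification}
Q \begin{pmatrix} a' \\ b' \end{pmatrix} = \widehat{VF}(\eta), \qquad Q \begin{pmatrix} a \\ b \end{pmatrix} = \sum_{\xi \in \caA} W(\xi) \widehat F(\xi) \in \bbC x,
\end{equation}
where $Q = \bigl( \begin{smallmatrix} 1-z & z-1 \\ 1+z & 1+z \end{smallmatrix} \bigr)$.

It remains to express $a',b'$ in terms of $a,b$. Both $X_j = \eta_j E_j$ and $X_j = \sigma_j E_j$ satisfy $X_M(\sigma) = -X_0(-\sigma)$. Since $F$ is even and $z^M=-1$, it follows that $[X_j] = z [X_{j+1}]$ in both cases. Inserting \eqref{local} in these two identities and in the definition of $b'$, we find
\[
a' = z (c_1 d - s_1 b), \qquad s_3 d - c_3 a = z (c_1 b - s_1 d), \qquad b' = c_3 d - s_3 a.
\]
Let $\kappa = s_1 + s_3 z^{-1}$, which is not zero as $s_3 \sin k \neq 0$. The middle equation reads $\kappa d = c_1 b + c_3 z^{-1} a$. We eliminate $d$ from the other two and use $c_i^2 - s_i^2 = 1$:
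\[
\kappa \begin{pmatrix} a' \\ b' \end{pmatrix} = B \begin{pmatrix} a \\ b \end{pmatrix}, \qquad B = \begin{pmatrix} c_1c_3 & z - s_1s_3 \\ z^{-1} - s_1s_3 & c_1c_3 \end{pmatrix}.
\]
Finally, since $2\cos k = z + z^{-1}$,
\[
QB = \begin{pmatrix} (1-z)(C_+ - z^{-1}) & (1-z)(z - C_+) \\ (1+z)(C_- + z^{-1}) & (1+z)(C_- + z) \end{pmatrix} = A_k Q.
\]
By \eqref{identification}, $\kappa \, \widehat{VF}(\eta)$ belongs to $\bbC A_k x$.
\end{proof}

\subsection{The leading eigenvalue}

\begin{proposition}
\label{prop eigenvalue}
For all $J_1,J_2,J_3 \in \bbR$ and $M \geq 1$,
\[
\Lambda = (2p)^{M-2m} \prod_{k \in K} 2\lambda_k.
\]
\end{proposition}

\begin{proof}
Both sides are continuous in the couplings, so we may assume that $J_3 \neq 0$. Let $F_0$ be the indicator function of the two constant sequences. By the Perron-Frobenius theorem, $\Psi = \lim_{L\to\infty} \Lambda^{-L} T^L F_0$ is positive and $T\Psi = \Lambda\Psi$. The polynomial
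\[
G(w) = \sum_{\sigma \in \caP} \Psi(\sigma) \, w^{n(\sigma)}
\]
has degree at most $m$, and it is positive for $w>0$.

\smallskip
\emph{The eigenvalue as a ratio.} Let $\theta = \cosh^2(J_1-J_3) / \cosh^2(J_1+J_3)$. Then
\[
\e{MJ_2} \sum_{\tau \in \caP} V(\tau,\sigma) = \e{MJ_2} \prod_{i=1}^M 2\cosh(J_1 \sigma_i + J_3 \sigma_{i-1}) = (2p)^M \theta^{n(\sigma)}.
\]
Multiplying the equation $\Lambda \Psi(\tau) = (T\Psi)(\tau)$ by $\e{4J_2 n(\tau)}$ and summing over $\tau$, we obtain
\begin{equation}
\label{ratio}
\Lambda \, G(\e{4J_2}) = (2p)^M G(\theta).
\end{equation}

\smallskip
\emph{The zeros of $G$.} Let $k \in K$, and let $(u_k,v_k)$ be the positive eigenvector of $t_k$, normalised by $u_k + v_k = 1$. The function $F_0$ has type $x_0 = (1,0)$, since it vanishes on every sequence that has a wall. By \eqref{def T}, Lemma \ref{lem V}, and Lemma \ref{lem zero} (a) with $w = \e{-4J_2}$, the function $\Lambda^{-L} T^L F_0$ has type $\lambda_k^{-L} t_k^L x_0$. This vector converges to a positive multiple of $(u_k,v_k)$, again by the Perron-Frobenius theorem. Collinearity is preserved in the limit, so $\Psi$ has type $(u_k,v_k)$. Lemma \ref{lem zero} (b) now gives
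\[
G(-u_k/v_k) = 0.
\]

\smallskip
\emph{The zeros are distinct.} The eigenvalue equation for $t_k$ reads
\begin{equation}
\label{small eq}
\lambda_k \e{-2J_2} u_k = C_+ u_k + v_k - \cos k, \qquad \lambda_k \e{2J_2} v_k = u_k + C_- v_k + \cos k.
\end{equation}
We add the two equations and use $C_\pm + 1 = 2\cosh^2(J_1 \pm J_3)$ to get
\begin{equation}
\label{small ratio}
\lambda_k \, (u_k + \e{4J_2} v_k) = 2p^2 (u_k + \theta v_k).
\end{equation}
The ratio $u_k/v_k$ determines $u_k$ and $v_k$, then $\lambda_k$ by \eqref{small ratio}, then $\cos k$ by \eqref{small eq}, and hence $k \in (0,\pi)$.

We have found $m$ distinct zeros, so $G(w)$ is a nonzero constant times $\prod_{k \in K} (u_k + w v_k)$. The constant cancels in \eqref{ratio}, and \eqref{small ratio} gives
\[
\Lambda = (2p)^M \prod_{k \in K} \frac{u_k + \theta v_k}{u_k + \e{4J_2} v_k} = (2p)^M \prod_{k \in K} \frac{2\lambda_k}{(2p)^2}. \qedhere
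\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
(a) The set $\widetilde\bbT_M$ consists of the pairs $k$, $2\pi-k$ with $k \in K$, together with $\pi$ when $M$ is odd. We have $\lambda_{2\pi-k} = \lambda_k$. The matrix $t_\pi$ is triangular with diagonal entries $2p^2$ and $2q^2$, so $2\lambda_\pi = (2\max(p,|q|))^2$. Lemma \ref{lem limits} and Proposition \ref{prop eigenvalue} therefore give
\begin{equation}
\label{final}
f_M = -\frac1{2M} \sum_{k \in \widetilde\bbT_M} \log(2\lambda_k) + \delta_M = -\log 2 - \frac1{2M} \sum_{k \in \widetilde\bbT_M} \log \frac{\lambda_k}2 + \delta_M.
\end{equation}
By Lemma \ref{lem integral}, this is the claimed formula.

(b) As $M\to\infty$ we have $\delta_M \to 0$, and $f_{M,M} - f_M \to 0$ by Lemma \ref{lem limits}. The last sum in \eqref{final} is a Riemann sum of a continuous periodic function. Thus $f$ exists and
\[
f = -\log 2 - \frac1{4\pi} \int_{-\pi}^\pi \dd k \, \log \frac{\lambda_k}2.
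\]
We conclude with Lemma \ref{lem integral}. The iterated integral equals the double integral because $\log P$ is bounded above.
\end{proof}

\renewcommand{\refname}{\small References}
\end{document}
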